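\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The complete separable extension property]
{The complete separable extension property implies local reflexivity and separability of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable operator space with Rosenthal's complete separable extension property (CSEP), with constant $\lambda$. We show that $X$ is $(2\lambda^2+1)$-locally reflexive and that $X^\ast$ is separable. No approximation property or embedding of $X$ is assumed. As an application, we prove that $X$ is exact if and only if it is nuclear, if and only if it has the operator space approximation property. This answers Rosenthal's exactness problem for spaces with that property. We also show that the space of compact operators does not embed completely isomorphically into $X$. When $X$ has the Dunford--Pettis property, we show that $X$ is of finite matrix type and that $c_0(X)$ has the CSEP. Rosenthal's question whether $X$ must embed into $c_0(R\oplus C)$ is not settled here.
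\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the structure of separably injective operator spaces. We begin with the definitions. For a linear map $u:E\to X$ between operator spaces we write
\[
\|u\|_k=\|\id_{M_k}\otimes u\|,\qquad \|u\|_{cb}=\sup_k\|u\|_k .
\]
An operator space $X$ has the \emph{complete separable extension property} (CSEP) if, whenever $Y\subset Z$ are separable operator spaces, every completely bounded $T:Y\to X$ has a completely bounded extension $\widetilde T:Z\to X$. It has the \emph{$\lambda$-CSEP} if one can always arrange that $\|\widetilde T\|_{cb}\le\lambda\|T\|_{cb}$. The space $X$ is \emph{$\mu$-locally reflexive} if, for every finite dimensional operator space $E$, every complete contraction $E\to X^{\ast\ast}$ is a point-weak* limit of maps $u_i:E\to X$ with $\|u_i\|_{cb}\le\mu$.

For Banach spaces the separable extension property is well understood. A.~Sobczyk \cite{Sob} proved that $c_0$ has it, and M.~Zippin \cite{Zip} proved that, up to isomorphism, no other separable infinite dimensional space does. Zippin's proof starts from the separability of the dual, which comes from a theorem of H.~Rosenthal \cite{R72}, and then works with the Szlenk index.

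The CSEP was introduced by Rosenthal \cite{R00}. He proved that $c_0(R\oplus C)$ has it, where $R$ and $C$ are the row and column Hilbert spaces. On the other hand, the work of E.~Kirchberg \cite{K93} shows that it fails for the space $\K$ of compact operators on $\ell_2$ and for $\K_0=(\bigoplus_n M_n)_{c_0}$. The obstruction is the failure of local reflexivity: $\K_0$ and $\K$ are completely complemented in every separable locally reflexive superspace, by \cite{R00} and by T.~Oikhberg and Rosenthal \cite{OR} respectively. Recently Y.~Zhao and Z.~Dong \cite{ZD1} showed that $\K$ fails even the version of the CSEP in which the extension is only required to be bounded.

In the converse direction, Rosenthal \cite{R00} posed the following problems for a separable operator space $X$ with the CSEP.
\begin{itemize}
\item[(1)] Is $X$ exact?
\item[(2)] Is $X$ completely isomorphic to a subspace of $c_0(R\oplus C)$?
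\end{itemize}
A positive answer to (2) would be the operator space version of Zippin's theorem. Two necessary conditions are known in special situations. Rosenthal \cite[Prop.~2.22]{R00} proved that $X$ is reflexive if $\lambda<2$. Oikhberg proved that a $c_0$-sum can have the CSEP only if its summands form a family of finite matrix type, see \cite{OR}.

A positive answer to (2) would imply that $X$ is locally reflexive and that $X^\ast$ is separable. To our knowledge neither assertion was known for a general $X$. Our main purpose is to prove both (Theorem \ref{main}):
\begin{quote}
\emph{If $X$ is separable and has the $\lambda$-CSEP, then $X$ is $(2\lambda^2+1)$-locally reflexive and $X^\ast$ is separable.}
\end{quote}
The main step is Theorem \ref{key}. It extends Oikhberg's theorem from the summands of a $c_0$-sum to arbitrary strong*-null nets in a C*-algebra, so that no decomposition of $X$ is needed.

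As an application, we show that (1) has a positive answer exactly when $X$ has the operator space approximation property, and that $X$ is then $\lambda$-exact and $\lambda^2$-nuclear (Theorem \ref{exact}). We also show that $X$ never contains a completely isomorphic copy of $\K_0$, and that $c_0(X)$ has the CSEP whenever $X$ has the Dunford--Pettis property. These results fall short of a full solution of Rosenthal's problems: we do not settle (2), and we do not remove the approximation hypothesis in (1).

\section{Preliminaries}
All spaces are complex and complete. We refer to \cite{ER} for operator spaces and to \cite{Tak} for operator algebras.

\begin{definition}
Let $X$ be an operator space and $c\ge1$.
\begin{itemize}
\item[(a)] $X$ is \emph{$c$-exact} if for every finite dimensional $E\subset X$ and every $c'>c$ there are $n$ and an injective $\alpha:E\to M_n$ with $\|\alpha\|_{cb}\|\alpha^{-1}\|_{cb}\le c'$.
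\item[(b)] $X$ is \emph{$c$-nuclear} if $\id_X$ is a point-norm limit of maps $\beta\alpha$, where $\alpha:X\to M_n$, $\beta:M_n\to X$ and $\|\alpha\|_{cb}\|\beta\|_{cb}\le c$.
\item[(c)] $X$ is of \emph{$c$-finite matrix type} if for every finite dimensional operator space $E$ there is $k$ such that $\|u\|_{cb}\le c\|u\|_k$ for all $u:E\to X$.
\item[(d)] $X$ has the \emph{operator space approximation property} (OAP) if for every $y\in\K\otimes_{\min}X$ and $\varepsilon>0$ there is a bounded finite rank map $S:X\to X$ with $\|(\id\otimes S)y-y\|<\varepsilon$.
\end{itemize}
In (a)--(c) we omit $c$ when its value is irrelevant.
\end{definition}

The following theorem collects what we use from \cite{R00}. Item (d) rests on \cite{K93}; see also \cite{OR}.

\begin{theorem}\label{known}
Let $X$ be a separable operator space.
\begin{itemize}
\item[(a)] If $X$ has the CSEP, then it has the $\lambda$-CSEP for some $\lambda$.
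\item[(b)] If $X$ has the CSEP and is of finite matrix type, then $c_0(X)$ has the CSEP.
\item[(c)] If $X$ is locally reflexive, then every subspace of $X$ completely isomorphic to $\K_0$ is completely complemented.
\item[(d)] $\K_0$ fails the CSEP.
\end{itemize}
\end{theorem}

Let $\A$ be a unital C*-algebra. We regard $\A^{\ast\ast}$ as a von Neumann algebra acting in the universal representation. Every $\varphi\in\A^\ast$ has the form
\begin{equation}\label{vector}
\varphi=\langle\,\cdot\,\xi,\eta\rangle,\qquad \|\xi\|^2=\|\eta\|^2=\|\varphi\|.
\end{equation}
For a positive functional $d$ we put $\|x\|_d=d(x^\ast x)^{1/2}$. The seminorms $\|x\|_d+\|x^\ast\|_d$, $d\in\A^\ast_+$, define the \emph{strong* topology} of $\A^{\ast\ast}$. Its continuous linear functionals are the elements of $\A^\ast$. Hence a convex subset of $(\A^{\ast\ast})^n$ has the same weak* and strong* closures.

For a central projection $q\in\A^{\ast\ast}$ we write $q\varphi=\varphi(q\,\cdot)$. The \emph{central support} of $\varphi$ is the least $q$ with $q\varphi=\varphi$. Suppose that $\A$ is separable and that $q$ is the supremum of the central supports of countably many functionals. Then $q\A^\ast$ is separable, because $q\A^{\ast\ast}$ has a faithful normal representation on a separable Hilbert space.

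The next lemma is the standard principle of local reflexivity at a fixed matrix level. We include its proof.

\begin{lemma}\label{level}
Let $E$ be a finite dimensional operator space and $u:E\to\A^{\ast\ast}$ a complete contraction. Then there are a net of maps $u_i:E\to\A$ and positive integers $k_i\to\infty$ such that $\|u_i\|_{k_i}\le1$ and $u_i\to u$ in the point-strong* topology.
\end{lemma}
\begin{proof}
Fix $k$ and $0<\varepsilon<1$, and let $S$ be a finite $\varepsilon$-net in the unit ball of $M_k(E)$. For $v:E\to\A^{\ast\ast}$ put $p(v)=\max_{s\in S}\|(\id\otimes v)s\|$. Then
\[
(1-\varepsilon)\|v\|_k\le p(v)\le\|v\|_k .
\]
The map $v\mapsto((\id\otimes v)s)_{s\in S}$ embeds $(L(E,\A),p)$ isometrically into $\ell_\infty(S;M_k(\A))$. Since $M_k(\A)^{\ast\ast}=M_k(\A^{\ast\ast})$, the bidual of $(L(E,\A),p)$ is $(L(E,\A^{\ast\ast}),p)$. By Goldstine's theorem, $(1-\varepsilon)u$ lies in the point-weak* closure of the convex set $\{v\in L(E,\A):\|v\|_k\le1\}$. As $\varepsilon$ is arbitrary, $u$ lies in this closure, which is also the point-strong* closure. Now index the net by the pairs consisting of an integer $k$ and a neighborhood of $u$.
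\end{proof}

The following estimate will be used twice, as a substitute for a partition of unity.

\begin{lemma}\label{product}
Let $a_1,\dots,a_n\in\A$ be positive contractions and $b=a_n^{1/2}\cdots a_1^{1/2}$. Then for every positive functional $d$,
\[
\|1-b\|_d\le\sum_{j=1}^n d(1-a_j)^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $1-b=\sum_{j}a_n^{1/2}\cdots a_{j+1}^{1/2}(1-a_j^{1/2})$. Now use $\|xy\|_d\le\|x\|\,\|y\|_d$ and $(1-a_j^{1/2})^2\le1-a_j$.
\end{proof}

\section{Maps from C*-algebras into separable spaces}
We first show that the CSEP forces a form of completeness with respect to the increasing sequence of norms $\|\cdot\|_k$.

\begin{lemma}\label{complete}
Let $X$ be a separable operator space with the $\lambda$-CSEP, $E$ a finite dimensional operator space and $(k_n)$ a sequence of positive integers. Suppose that $w_n:E\to X$ satisfy
\[
\|w_m-w_n\|_{k_n}\le1\qquad(m\ge n).
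\]
Then there is $w:E\to X$ such that $\|w-w_n\|_{k_n}\le\lambda$ for all $n$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be a free ultrafilter on $\mathbb N$ and regard $X$ as a subspace of its ultrapower $X_{\mathcal U}$. The sequence $(w_m)$ is bounded, so it defines a map $\widetilde w:E\to X_{\mathcal U}$. Since $M_k(X_{\mathcal U})=M_k(X)_{\mathcal U}$, we have $\|\widetilde w-w_n\|_{k_n}\le1$ for all $n$. The space $X+\widetilde w(E)$ is separable, so there is a projection $Q$ from it onto $X$ with $\|Q\|_{cb}\le\lambda$. Put $w=Q\widetilde w$. Then $w-w_n=Q(\widetilde w-w_n)$, and the estimate follows.
\end{proof}

The closest earlier result to the next theorem is the theorem of Oikhberg on $c_0$-sums mentioned in the introduction. The extraction of a $c_0$-like sequence from a strong*-null family in a C*-algebra is in the spirit of H.~Pfitzner's theorem \cite{Pf}, which we do not need.

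\begin{theorem}\label{key}
Let $X$ be a separable operator space with the $\lambda$-CSEP, $\A$ a unital C*-algebra, $T:\A\to X$ a completely bounded map and $E$ a finite dimensional operator space. Let $u_i:E\to\A$ be a net and $k_i\to\infty$ positive integers such that $\|u_i\|_{k_i}\le1$ and $u_i\to0$ in the point-strong* topology. Then
\[
\limsup_i\|Tu_i\|_{cb}\le\lambda\|T\|_{cb}.
\]
\end{theorem}
\begin{proof}
We may assume that $\|T\|_{cb}=1$. Suppose that the conclusion fails. After passing to a subnet, there is $c>\lambda$ such that $\|Tu_i\|_{cb}>c$ for all $i$. Let $e_1,\dots,e_D$ be an Auerbach basis of $E$ with biorthogonal functionals $e_r^\ast$, and fix $\delta>0$ with
\[
c':=c-4D\delta>\lambda .
\]

\emph{Step 1: norming functionals.} For each $i$ choose $m_i$ with $\|Tu_i\|_{m_i}>c$. By the Hahn--Banach theorem there is a linear functional $f_i$ on $L(E,\A)$ such that
\begin{equation}\label{norming}
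f_i(u_i)>c,\qquad |f_i(v)|\le\|Tv\|_{m_i}\quad(v\in L(E,\A)).
\end{equation}
Put $\varphi_{i,r}(x)=f_i(e_r^\ast(\cdot)x)$ for $x\in\A$. The norm and the completely bounded norm of a rank one map agree, so
\[
\|\varphi_{i,r}\|\le1,\qquad f_i(v)=\sum_{r=1}^D\varphi_{i,r}(v(e_r)).
\]
Write each $\varphi_{i,r}$ as in \eqref{vector}, and let $d_i$ be the sum of the $2D$ positive vector functionals determined by the vectors that occur. Then $\|d_i\|\le2D$ and
\[
|\varphi_{i,r}(x)|\le\min\{\|x\|_{d_i},\|x^\ast\|_{d_i}\}.
\]
Let $b\in\A$ and $v:E\to\A$ be contractions. The identity $x-b^\ast xb=(1-b)^\ast x+b^\ast x(1-b)$ gives
\begin{equation}\label{cut}
|f_i(v)-f_i(b^\ast v(\cdot)b)|\le2D\|1-b\|_{d_i}.
\end{equation}
Passing to a further subnet, we assume that $d_i$ converges weak* to a positive functional $d$.

\emph{Step 2: approximate supports.} Put
\[
h_i=\sum_{r=1}^D\big(u_i(e_r)^\ast u_i(e_r)+u_i(e_r)u_i(e_r)^\ast\big),
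\]
and $p_i=\chi(h_i)$, where $\chi(t)=\min\{1,t/\delta^2\}$. Then $0\le p_i\le1$. Our subnet is still strong*-null, so
\begin{equation}\label{small}
d(p_i)\le\delta^{-2}d(h_i)\to0 .
\end{equation}
Since $t(1-\chi(t)^{1/2})^2\le\delta^2$ for $t\ge0$, both $u_i(e_r)(1-p_i^{1/2})$ and $(1-p_i^{1/2})u_i(e_r)$ have norm at most $\delta$. Thus the contractions $u_i'=p_i^{1/2}u_i(\cdot)p_i^{1/2}$ satisfy
\begin{equation}\label{support}
|f_i(u_i')-f_i(u_i)|\le2D\delta .
\end{equation}

\emph{Step 3: a sequence with bounded signed sums.} We choose indices $i(1),i(2),\dots$ recursively, and from now on write the subscript $n$ for $i(n)$. We require that
\begin{itemize}
\item[(i)] $d(p_n)<\delta^24^{-n}$;
\item[(ii)] $d_n(p_j)<\delta^24^{-j}$ for all $j<n$;
\item[(iii)] $k_n\ge\max\{k_j,m_j\}$ for all $j<n$.
\end{itemize}
Once the earlier indices are fixed, each condition holds eventually along the net. For (i) this is \eqref{small}. For (ii) it follows from $d_i\to d$ and from (i) at the earlier stages. For (iii) it follows from $k_i\to\infty$.

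Put $b_1=1$ and
\[
b_{n+1}=(1-p_n)^{1/2}b_n,\qquad g_n=p_n^{1/2}b_n,\qquad v_n=g_n^\ast u_n(\cdot)g_n=b_n^\ast u_n'(\cdot)b_n .
\]
By Lemma \ref{product} and (ii), $\|1-b_n\|_{d_n}\le\delta$. So \eqref{norming}, \eqref{cut} and \eqref{support} give
\begin{equation}\label{lower}
\|Tv_n\|_{m_n}\ge|f_n(v_n)|\ge c' .
\end{equation}
On the other hand, $g_n^\ast g_n=b_n^\ast b_n-b_{n+1}^\ast b_{n+1}$. Hence $(g_n^\ast,\dots,g_m^\ast)$ is a contractive row for all $n\le m$. For signs $\theta_j=\pm1$, the map $\sum_{j=n}^m\theta_jv_j$ is obtained from $\operatorname{diag}(\theta_ju_j(\cdot))_{j=n}^m$ by multiplying on the left by this row and on the right by its adjoint. By (iii) we conclude that
\begin{equation}\label{upper}
\Big\|\sum_{j=n}^m\theta_jv_j\Big\|_{k_n}\le1 .
\end{equation}

\emph{Step 4: an uncountable separated set.} For $\theta\in\{-1,1\}^{\mathbb N}$ put $w_n^\theta=\sum_{j<n}\theta_jTv_j$. By \eqref{upper} and Lemma \ref{complete}, there is $w^\theta:E\to X$ such that
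\[
\|w^\theta-w_n^\theta\|_{k_n}\le\lambda\qquad\text{for all }n.
\]
Suppose that $\theta$ and $\theta'$ first differ at the coordinate $n$. Then $w_{n+1}^\theta-w_{n+1}^{\theta'}=\pm2Tv_n$. Since $k_{n+1}\ge m_n$, we obtain from \eqref{lower} that
\[
\|w^\theta-w^{\theta'}\|_{cb}\ge2\|Tv_n\|_{k_{n+1}}-2\lambda\ge2(c'-\lambda)>0 .
\]
But $CB(E,X)$ is isomorphic to $X^D$ and is therefore separable. This contradiction finishes the proof.
\end{proof}

\begin{remark}
It matters that $(u_i)$ is small with respect to every positive functional. The functional $d$ is known only after the norming functionals have been chosen, and \eqref{small} is what keeps the later functionals away from the earlier supports.
\end{remark}

Next we give the tool that we need for the dual space. Let $\Delta=\{0,1\}^{\mathbb N}$. For commutative $\A$ the statement is a factorization form of Rosenthal's theorem \cite{R72}. We need the map into $\A$ to be completely bounded.

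\begin{prop}\label{cantor}
Let $\A$ be a separable unital C*-algebra, $X$ a separable Banach space and $T:\A\to X$ a bounded map such that $T^\ast(X^\ast)$ is not separable. Then there are a complete contraction $V:C(\Delta)\to\A$ and a bounded map $W:X\to C(\Delta)$ with $WTV=\id_{C(\Delta)}$.
\end{prop}
\begin{proof}
Fix $\varepsilon=1/100$.

\emph{Step 1: centrally orthogonal functionals.} By recursion on $\alpha<\omega_1$ choose $y_\alpha^\ast\in B_{X^\ast}$ such that
\[
\varphi_\alpha:=T^\ast y_\alpha^\ast\notin q_\alpha\A^\ast,
\]
where $q_\alpha$ is the supremum of the central supports of the $\varphi_\beta$, $\beta<\alpha$. This is possible because $q_\alpha\A^\ast$ is separable. The functionals $\nu_\alpha=(1-q_\alpha)\varphi_\alpha$ are nonzero, and they are supported by the pairwise orthogonal central projections $q_{\alpha+1}-q_\alpha$.

There are $\delta>0$ and a stationary set of limit ordinals $\alpha$ on which $\|\nu_\alpha\|>\delta$. For a limit ordinal $\alpha$ we have $q_\beta\uparrow q_\alpha$ as $\beta\uparrow\alpha$. So there is $\beta(\alpha)<\alpha$ with
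\[
\|q_\alpha\varphi_\alpha-q_{\beta(\alpha)}\varphi_\alpha\|<\varepsilon\delta/2 .
\]
By Fodor's pressing down lemma, $\beta(\alpha)$ takes a constant value $\beta$ on an uncountable subset of our stationary set. Since $q_\beta\A^\ast$ is separable, we obtain an uncountable set $S$ such that
\[
\|\nu_\alpha\|>\delta,\qquad\|q_\alpha\varphi_\alpha-q_{\alpha'}\varphi_{\alpha'}\|<2\varepsilon\delta\qquad(\alpha,\alpha'\in S).
\]
Let $\Gamma$ be an uncountable family of disjoint pairs $\gamma=(\alpha,\alpha')$ of distinct elements of $S$. For such a pair, $N_\gamma=\|\nu_\alpha-\nu_{\alpha'}\|=\|\nu_\alpha\|+\|\nu_{\alpha'}\|>2\delta$. Put
\[
x_\gamma^\ast=(y_\alpha^\ast-y_{\alpha'}^\ast)/N_\gamma,\qquad \mu_\gamma=(\nu_\alpha-\nu_{\alpha'})/N_\gamma .
\]
Then $\|x_\gamma^\ast\|\le1/\delta$, $\|\mu_\gamma\|=1$ and $\|T^\ast x_\gamma^\ast-\mu_\gamma\|<\varepsilon$. The central supports $z_\gamma$ of the $\mu_\gamma$ are pairwise orthogonal.

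\emph{Step 2: passage to states.} Since $\A$ is separable, after passing to an uncountable subset of $\Gamma$ we find a single contraction $x_0\in\A$ with $\operatorname{Re}\mu_\gamma(x_0)>1-\varepsilon$ for all $\gamma$. Write $\mu_\gamma=\langle\,\cdot\,\xi_\gamma,\eta_\gamma\rangle$ with unit vectors in the range of $z_\gamma$, and let $\omega_\gamma=\langle\,\cdot\,\eta_\gamma,\eta_\gamma\rangle$. Then $\|x_0\xi_\gamma-\eta_\gamma\|^2\le2\varepsilon$. Hence each pair $(x^\ast,\omega)=(x_\gamma^\ast,\omega_\gamma)$ satisfies
\begin{equation}\label{pair}
|x^\ast(T(ax_0))-\omega(a)|\le(\varepsilon+\sqrt{2\varepsilon})\|a\|\qquad(a\in\A).
\end{equation}
Let $L$ be the set of all pairs $(x^\ast,\omega)$ satisfying \eqref{pair}, where $\|x^\ast\|\le1/\delta$ and $\omega$ is a state. It is compact and metrizable in the product of the weak* topologies, and we fix a metric on it. The points $(x_\gamma^\ast,\omega_\gamma)$ are distinct. After discarding countably many of them, we may assume that none is isolated in the set that they form.

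\emph{Step 3: a Cantor scheme.} For each finite $0$--$1$ sequence $\sigma$ we construct a closed set $U_\sigma\subset L$ whose interior contains one of the points $(x_\gamma^\ast,\omega_\gamma)$. Start with $U_\emptyset=L$.

Suppose that $U_\sigma$ is given, and put $n=|\sigma|+1$. Choose distinct $\gamma_0,\gamma_1$ whose points lie in the interior of $U_\sigma$. Applying Kaplansky's density theorem to $z_{\gamma_0}$, we find positive contractions $a_{\sigma0},a_{\sigma1}\in\A$ such that
\[
a_{\sigma0}+a_{\sigma1}=1,\qquad \omega_{\gamma_s}(1-a_{\sigma s})<\varepsilon^24^{-n}\quad(s=0,1).
\]
Let $U_{\sigma s}\subset U_\sigma$ be a closed neighborhood of $(x_{\gamma_s}^\ast,\omega_{\gamma_s})$, of diameter at most $2^{-n}$, on which $\omega(1-a_{\sigma s})\le\varepsilon^24^{-n}$.

For $t\in\Delta$ let $(x_t^\ast,\omega_t)$ be the unique point of $\bigcap_nU_{t|n}$. It depends continuously on $t$, so $(W_0x)(t)=x_t^\ast(x)$ defines a bounded map $W_0:X\to C(\Delta)$.

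\emph{Step 4: the factorization.} Put $b_\emptyset=1$ and $b_{\sigma s}=a_{\sigma s}^{1/2}b_\sigma$. Then
\[
b_{\sigma0}^\ast b_{\sigma0}+b_{\sigma1}^\ast b_{\sigma1}=b_\sigma^\ast b_\sigma .
\]
Let $\Delta_\sigma$ be the set of sequences that extend $\sigma$. The formula $V_0(1_{\Delta_\sigma})=b_\sigma^\ast b_\sigma$ defines a unital positive map on the locally constant functions. It extends to a unital positive map $V_0:C(\Delta)\to\A$, which is completely positive because its domain is commutative.

By Lemma \ref{product}, $\|1-b_{t|n}\|_{\omega_t}\le\varepsilon$ for all $t$ and $n$. So the probability measure $\omega_t\circ V_0$ gives mass at least $(1-\varepsilon)^2$ to every $\Delta_{t|n}$, and hence to $\{t\}$. Therefore
\[
|\omega_t(V_0f)-f(t)|\le4\varepsilon\|f\| .
\]
The map $Vf=V_0(f)x_0$ is completely contractive, and \eqref{pair} yields
\[
\|W_0TV-\id\|\le5\varepsilon+\sqrt{2\varepsilon}<1 .
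\]
It remains to put $W=(W_0TV)^{-1}W_0$.
\end{proof}

\section{Separable operator spaces with the CSEP}
Throughout this section $X$ is a separable operator space with the $\lambda$-CSEP. By Theorem \ref{known}(a), this covers every separable space with the CSEP. We fix a separable unital C*-algebra $\A\subset B(\ell_2)$ that contains $X$ completely isometrically. Extending $\id_X$, we obtain a projection
\[
P:\A\to X,\qquad\|P\|_{cb}\le\lambda .
\]
We regard $X^{\ast\ast}$ as a subspace of $\A^{\ast\ast}$, so that $P^{\ast\ast}$ is the identity on $X^{\ast\ast}$.

\medskip
\noindent{\bf Local reflexivity and the dual space}

\begin{lemma}\label{bound}
Let $E$ be a finite dimensional operator space. Let $u_i:E\to\A$ be a net and $k_i\to\infty$ positive integers with $\|u_i\|_{k_i}\le1$. If $u_i$ converges in the point-strong* topology to a map $u:E\to X^{\ast\ast}$, then
\[
\limsup_i\|Pu_i\|_{cb}\le2\lambda^2+1 .
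\]
\end{lemma}
\begin{proof}
The matrix norms are weak* lower semicontinuous, so $\|u\|_{cb}\le1$. The net $(u_i-u_j)/2$, indexed by pairs, satisfies the hypotheses of Theorem \ref{key} with the integers $\min\{k_i,k_j\}$. Hence for $\varepsilon>0$ there is $i_0$ such that
\[
\|Pu_i-Pu_j\|_{cb}\le2\lambda^2+\varepsilon\qquad(i,j\ge i_0).
\]
Now $Pu_j\to P^{\ast\ast}u=u$ in the point-weak* topology. By lower semicontinuity again, $\|Pu_i-u\|_{cb}\le2\lambda^2+\varepsilon$ for $i\ge i_0$, and the lemma follows.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ be a separable operator space with the $\lambda$-CSEP. Then
\begin{itemize}
\item[(i)] $X$ is $(2\lambda^2+1)$-locally reflexive;
\item[(ii)] $X^\ast$ is separable.
\end{itemize}
\end{theorem}
\begin{proof}
(i): Let $E$ be finite dimensional and $u:E\to X^{\ast\ast}$ a complete contraction. Take the net $u_i:E\to\A$ given by Lemma \ref{level}. The maps $Pu_i:E\to X$ converge point-weak* to $u$, and $\limsup_i\|Pu_i\|_{cb}\le2\lambda^2+1$ by Lemma \ref{bound}. Multiplying them by scalars that tend to $1$ gives the required net.

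(ii): Suppose that $X^\ast$ is not separable. Since $P^\ast$ is an isomorphic embedding, Proposition \ref{cantor} applies to $T=P$. It gives a complete contraction $V:C(\Delta)\to\A$ and a bounded map $W:X\to C(\Delta)$ with $WPV=\id$.

Let $Y\subset Z$ be separable Banach spaces with their minimal operator space structures, and let $S:Y\to C(\Delta)$ be bounded. Then $S$ is completely bounded, because $C(\Delta)$ is commutative. By the CSEP, $PVS:Y\to X$ has a bounded extension $\widetilde S:Z\to X$, and $W\widetilde S$ extends $S$. Thus $C(\Delta)$ has the separable extension property. By Zippin's theorem \cite{Zip} it is isomorphic to $c_0$, which is impossible since its dual is not separable.
\end{proof}

By the characterization of separable spaces with separable dual through ordinal indices (see \cite{Lan}), item (ii) gives the following.

\begin{corollary}
A separable operator space with the CSEP has countable Szlenk and $w^\ast$-dentability indices, and it contains no isomorphic copy of $\ell_1$.
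\end{corollary}

\begin{corollary}
No separable operator space with the CSEP has a subspace completely isomorphic to $\K_0$ or to $\K$.
\end{corollary}
\begin{proof}
Since $\K_0\subset\K$, it suffices to treat $\K_0$. By Theorem \ref{main}(i) and Theorem \ref{known}(c), a copy of $\K_0$ in $X$ is completely complemented. It therefore inherits the CSEP, which contradicts Theorem \ref{known}(d).
\end{proof}

\medskip
\noindent{\bf Exactness}

\medskip
Kirchberg \cite{K94} observed that a locally reflexive C*-algebra with the OAP is exact. Local reflexivity alone does not suffice, by a recent example of Zhao and Dong \cite{ZD2}. The proof of (a)$\Rightarrow$(b) below adapts the slice map argument behind Kirchberg's observation, and Theorem \ref{main}(i) supplies the local reflexivity that it needs. For the corresponding theory with constants equal to $1$, see E.~Effros, N.~Ozawa and Z.-J.~Ruan \cite{EOR}.

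\begin{theorem}\label{exact}
Let $X$ be a separable operator space with the $\lambda$-CSEP. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ has the OAP.
\item[(b)] $X$ is exact.
\item[(c)] $X$ is nuclear.
\end{itemize}
If these conditions hold, then $X$ is $\lambda$-exact and $\lambda^2$-nuclear.
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(a): If $S_i\to\id_X$ pointwise and $\sup_i\|S_i\|_{cb}<\infty$, then $\id\otimes S_i\to\id$ pointwise on $\K\otimes_{\min}X$.

(b)$\Rightarrow$(c): Let $X$ be $c$-exact, $c'>c$ and $E\subset X$ finite dimensional. Choose $\alpha:E\to M_n$ with $\|\alpha\|_{cb}\le1$ and $\|\alpha^{-1}\|_{cb}\le c'$. Extend $\alpha$ to a complete contraction $X\to M_n$. By the CSEP, extend $\alpha^{-1}$ to $\beta:M_n\to X$ with $\|\beta\|_{cb}\le\lambda c'$. Then $\beta\alpha$ fixes $E$. After rescaling, we see that $X$ is $\lambda c$-nuclear.

(a)$\Rightarrow$(b): We show that $X$ is $\lambda$-exact, which also proves the last assertion. Suppose that it is not. Let $\alpha_n:B(\ell_2)\to M_n$ be the compression to the first $n$ coordinates. There are a finite dimensional $E\subset X$, a number $c>\lambda$ and elements $z_n\in M_{m_n}(E)$ such that
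\[
\|z_n\|=c,\qquad\|(\id\otimes\alpha_n)z_n\|\le1 .
\]
Put $\B=(\bigoplus_nM_{m_n})_{\ell_\infty}$ and $\J=(\bigoplus_nM_{m_n})_{c_0}$, and let $q:\B\to\B/\J$ be the quotient map. The sequence $z=(z_n)$ belongs to $\B\otimes E$, and
\[
\|(q\otimes\id)z\|_{\min}=\sup_l\limsup_n\|(\id\otimes\alpha_l)z_n\|\le1 .
\]
The map $q\otimes\id:\B\otimes_{\min}\A\to(\B/\J)\otimes_{\min}\A$ is a surjective *-homomorphism. So there is a contraction $v\in\B\otimes_{\min}\A$ with $(q\otimes\id)v=(q\otimes\id)z$. Put
\[
y=z-(\id\otimes P)v\in\B\otimes_{\min}X .
\]
Then $(q\otimes\id)y=0$.

Choose $f_n\in M_{m_n}(X)^\ast$ of norm one with $f_n(z_n)=c$. Regard the $f_n$ as functionals on $\B\otimes_{\min}X$, and let $f$ be their weak* limit along a free ultrafilter. Then $\|f\|\le1$, $f$ vanishes on $\J\otimes X$, and
\begin{equation}\label{nonzero}
|f(y)|\ge c-\lambda>0 .
\end{equation}
Every slice $(\id\otimes x^\ast)y$, $x^\ast\in X^\ast$, lies in $\J$. Hence
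\begin{equation}\label{zero}
f((\id\otimes S)y)=0\quad\text{for every bounded finite rank }S:X\to X .
\end{equation}

Write $y=\sum_ly_l$, where $y_l\in F_l\otimes X$, each $F_l\subset\B$ is finite dimensional, and $\sum_l\|y_l\|<\infty$. The restriction of $f$ to $F_l\otimes_{\min}X=CB(F_l^\ast,X)$ is given by a tensor $t_l\in F_l^\ast\otimes X^\ast$. The dual of the operator space projective tensor product $F_l^\ast\widehat\otimes X^\ast$ is $CB(F_l^\ast,X^{\ast\ast})$. So Theorem \ref{main}(i) shows that the projective norm of $t_l$ is less than $\mu:=2\lambda^2+2$.

By the definition of that norm, $t_l=a(g_l\otimes\varphi)b$, where $g_l:F_l\to M_{r_l}$ and $\varphi:X\to M_s$ are complete contractions, $a$ is a scalar row, $b$ is a scalar column and $\|a\|\|b\|\le\mu$. In particular,
\[
|f(w)|\le\mu\|(g_l\otimes\id)w\|_{M_{r_l}(X)}\qquad(w\in F_l\otimes X).
\]
Choose $\rho_l>0$ with $\sum_l\rho_l<\infty$ and $\|y_l\|/\rho_l\to0$. The block diagonal matrix $y'=\bigoplus_l\rho_l^{-1}(g_l\otimes\id)y_l$ belongs to $\K\otimes_{\min}X$. For every bounded finite rank $S$, \eqref{zero} gives
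\[
|f(y)|=\Big|\sum_lf\big(y_l-(\id\otimes S)y_l\big)\Big|\le\mu\Big(\sum_l\rho_l\Big)\|y'-(\id\otimes S)y'\| .
\]
By the OAP the right hand side can be made arbitrarily small. This contradicts \eqref{nonzero}.
\end{proof}

\medskip
\noindent{\bf Finite matrix type}

\medskip
Recall that a Banach space has the \emph{Dunford--Pettis property} if every weakly compact operator defined on it sends weakly Cauchy sequences to norm convergent ones.

\begin{theorem}
Let $X$ be a separable operator space with the $\lambda$-CSEP and the Dunford--Pettis property. Then $X$ is of $c$-finite matrix type for every $c>2\lambda^2+1$, and $c_0(X)$ has the CSEP.
\end{theorem}
\begin{proof}
Suppose that the first assertion fails. Then there are a finite dimensional $E$ and maps $u_n:E\to X$ with $\|u_n\|_n\le1$ and $\|u_n\|_{cb}>c$. By Theorem \ref{main}(ii), after passing to a subsequence, $u_n$ converges point-weak* to some $u:E\to X^{\ast\ast}$.

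For $d\in\A^\ast_+$, the seminorms $x\mapsto\|x\|_d$ and $x\mapsto\|x^\ast\|_d$ on $X$ are induced by bounded linear maps into Hilbert spaces. Such maps are weakly compact. So $(u_n(e))$ is strong*-Cauchy for each $e\in E$. These seminorms are weak* lower semicontinuous on $\A^{\ast\ast}$, and hence $u_n\to u$ in the point-strong* topology.

Since $Pu_n=u_n$, Lemma \ref{bound} gives $c\le2\lambda^2+1$, a contradiction. The second assertion follows from Theorem \ref{known}(b).
\end{proof}

\end{document}
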